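# The fluctuations of natural time under time reversal obey exact scaling bounds and distinguish persistent signals from any reversible noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the fluctuations $\Delta\chi_l$ of natural time under time reversal measure, without assuming Gaussian statistics or finite moments. A descending power-law bound holds if and only if the running mean of the signal converges at the same rate. An ascending one with exponent above $1/2$ holds if and only if the increments obey it too. Ascent alone is no evidence of memory, since independent events produce every exponent between $0$ and $1/2$. No hidden Markov process in detailed balance can sustain an exponent above $1/2$. The signs of the fluctuations give a test against all such processes, with a false-alarm bound valid for every record length, correlation time and distribution. The test detects fractional Brownian motion for every $H>1/2$.

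## I. INTRODUCTION

Natural time analysis [1] assigns the time $\chi_k=k/l$ to the $k$-th of $l$ consecutive events of sizes $Q_k>0$. Averages $\langle\cdot\rangle$ use the weights $p_k=Q_k/Z_l$, where $Z_l=Q_1+\dots+Q_l$, and time reversal $\mathcal T$ exchanges $p_k$ and $p_{l+1-k}$. The change of the average natural time under reversal, and its fluctuation, are

$$Y_l\equiv\langle\chi\rangle-\langle\mathcal T\chi\rangle=\sum_{k=1}^l w_kp_k,\qquad w_k=\frac{2k-l-1}{l},\qquad \Delta\chi_l^2\equiv \mathrm E[Y_l^2].\tag{1}$$

Here $\mathrm E$ is the ensemble average. For a stationary ergodic signal it is the long-record limit of the average over sliding windows.

Varotsos, Sarlis, Skordas and Lazaridou [2] proposed the law

$$\Delta\chi_l\propto l^{\chi_H},\tag{2}$$

which they obtained by postulating a power law for the correlations of the $p_k$. Their simulations gave $\chi_H\approx H-1$ for fractional Gaussian noise (fGn) and $\chi_H\approx H$ for fractional Brownian motion (fBm). They found ascending curves for three seismic electric signal (SES) activities and descending curves for seven man-made noises, and used this difference as a discriminator. Natural time methods are reviewed in Ref. [3], and the scale dependence of the entropy change $S-S_-$ under reversal was later used in a similar way [4]. We know of no proof of Eq. (2), and of no error bound for the discriminator.

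For linear statistics, such as wavelet coefficients and detrended fluctuations, the corresponding scaling laws are well established [5,6]. They rest on second moments and do not cover the ratio in Eq. (1). Counts of up and down steps have an asymptotic theory for Gaussian models [7,8] and give distribution-free tests of independence [9]. A recent test of nonstationarity against long memory is asymptotic and assumes a linear process with finite fourth moment [10]. A recent finite-time test of detailed balance requires a bound on the diffusivity of the observed current [11].

This paper has two aims. First, Section II replaces Eq. (2) by necessary and sufficient conditions and computes the amplitudes. Second, Section III shows that the dividing exponent is $1/2$ rather than $0$, and derives a test for finite records that needs no information about the noise beyond detailed balance. Section IV gives the conclusions. All results are analytical.

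## II. WHAT THE FLUCTUATIONS UNDER TIME REVERSAL MEASURE

We compare positive numbers by

$$\delta(a,b)=\frac{|a-b|}{a+b}=\tanh\frac{|\ln(a/b)|}{2}.\tag{3}$$

The functions $\phi_a(t)=\sqrt{2t}\,a\,e^{-at}$ in $L^2(0,\infty)$ have scalar products $2ab/(a+b)^2$. Hence $\delta(a,b)$ is the distance between $\phi_a$ and $\phi_b$, and obeys the triangle inequality. Pairing the terms $k$ and $l+1-k$ in Eq. (1) gives

$$|Y_l|\le\max_{j,k\le l}\delta(Q_j,Q_k).\tag{4}$$

Let $A_l=Z_l/l$ be the running mean, and let $M_l=\frac{2}{l(l+1)}\sum_{j\le l}jA_j$. We have

$$\sum_{j\le l}Z_j=lZ_l\langle\mathcal T\chi\rangle,\qquad \langle\chi\rangle+\langle\mathcal T\chi\rangle=\frac{l+1}{l},\qquad (l+1)M_l=(l-1)M_{l-1}+2A_l .$$

These identities yield

$$M_l=A_l\Big(1-\frac{l\,Y_l}{l+1}\Big),\qquad M_l-M_{l-1}=\frac{c_l}{2}A_lY_l,\qquad c_l\equiv\frac{4l}{l^2-1}.\tag{5}$$

Thus $Y_2,Y_3,\dots$ determine the signal up to a constant factor. Equation (5) is a discrete form of the identity behind Karamata's theorem [12]. We shall turn it into two inequalities.

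*For every positive sequence and all $1\le m<l$,*

$$|Y_l|\le\frac4l\sum_{j<l}\delta(A_j,A_l),\tag{6}$$

$$\delta(A_m,A_l)\le|Y_m|+|Y_l|+\sum_{u=m+1}^{l}c_u|Y_u|.\tag{7}$$

The first part of Eq. (5) can be written as $Y_l=2l^{-2}\sum_{j<l}j(A_l-A_j)/A_l$. Positivity gives $j(A_j+A_l)\le2lA_l$, and Eq. (6) follows.

For Eq. (7), let $M^*$ be the largest of the numbers $M_m,\dots,M_l,A_l$. We claim that $A_u\le2M^*$ for $m<u\le l$. If $2u\le l$, then $\sum_{j\le2u}Z_j\ge(u+1)Z_u$, so $A_u\le2M_{2u}$. If $2u>l$, then $A_u\le lA_l/u\le2A_l$. This proves the claim.

By Eq. (5), any two of the numbers $M_m,\dots,M_l,A_l$ then differ by at most $\eta M^*$, where $\eta=|Y_l|+\sum_{u=m+1}^lc_u|Y_u|$. One of them equals $M^*$, so all lie in $[(1-\eta)M^*,M^*]$. Hence $\delta(M_m,A_l)\le\eta$, which is trivial when $\eta\ge1$. Equation (5) also gives $\delta(A_m,M_m)\le|Y_m|$, and the triangle inequality completes the proof.

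We write $\|\cdot\|_q=(\mathrm E|\cdot|^q)^{1/q}$ for $q\ge1$, so that $\Delta\chi_l=\|Y_l\|_2$. Since $Y_l$ and $\delta$ are bounded, their norms exist whatever the tails of $Q_k$.

### A. The case of descending curves

*For any positive random sequence, any $q\ge1$ and $0<\theta<1$,*

$$\|Y_l\|_q=O(l^{-\theta})\iff e_l\equiv\|\delta(A_l,\mu)\|_q=O(l^{-\theta})\ \text{ for some random variable }0<\mu<\infty.\tag{8}$$

Suppose that the right side holds. Equation (6) gives $\|Y_l\|_q\le4e_l+(4/l)\sum_{j<l}e_j$, which is $O(l^{-\theta})$ because $\theta<1$.

Suppose that the left side holds. Equation (7) gives $\|\delta(A_m,A_l)\|_q\le Cm^{-\theta}$ for all $l>m$. By Eq. (3), $\ln A_l$ is then a Cauchy sequence in probability and has a finite limit $\ln\mu$. Letting $l\to\infty$, bounded convergence gives $e_m\le Cm^{-\theta}$.

For a stationary ergodic signal, Birkhoff's theorem identifies $\mu$ with $\mathrm E[Q_1]$. A descending power law therefore forces the mean to be finite.

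Now take $q=2$ and define

$$\chi_H=\limsup_{l\to\infty}\frac{\ln\Delta\chi_l}{\ln l},\qquad H-1=\limsup_{l\to\infty}\frac{\ln e_l}{\ln l},$$

with $\mu=\lim A_l$. Equation (8) shows that $\chi_H=H-1$ *exactly* whenever either side lies in $(-1,0)$. Under the conditions of Section II C, this $H$ is the usual Hurst exponent.

### B. The case of ascending curves

Since $|Y_l|<1$, an ascending law can hold only up to a finite scale $l_*$, so we need bounds that are uniform in $l_*$. Assume only that the sequence of ratios $Q_{k+1}/Q_k$ is stationary, and define the structure function $G_l=\|\delta(Q_1,Q_{l+1})\|_q$.

Apply Eq. (7) with $m=1$ to a window and to its reverse. This bounds $\delta(Q_1,A_l)$ and $\delta(Q_l,A_l)$. Since $Y_1=0$,

$$G_{l-1}\le2\|Y_l\|_q+2\sum_{u=2}^lc_u\|Y_u\|_q.\tag{9}$$

For the opposite direction we use Kolmogorov's chaining. The binary expansion of $k-1$ joins event $1$ to event $k$ by at most one step of each length $2^i$. A step of that length starts at an index congruent to $1$ modulo $2^i$, and the window contains at most $l/2^i$ such steps. The largest $\delta$ across them has norm at most $(l/2^i)^{1/q}G_{2^i}$. Equation (4) then gives

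$$\|Y_l\|_q\le2\sum_{i\ge0:\,2^i<l}(l/2^i)^{1/q}\,G_{2^i}.\tag{10}$$

Inserting power laws into Eqs. (9) and (10) proves the following.

*Let $\theta>1/q$. If $\|Y_l\|_q\le\epsilon l^\theta$ for $l\le l_*$, then $G_l\le C\epsilon l^\theta$ for $l<l_*$. If $G_l\le\epsilon l^\theta$ for $l<l_*$, then $\|Y_l\|_q\le C\epsilon l^\theta$ for $l\le l_*$. The constant $C$ depends only on $\theta$ and $q$.*

In particular, consider a family of signals with $l_*\to\infty$. Suppose that, up to fixed factors, $G_l$ equals $\epsilon l^H$ with $H>0$ and $\|Y_l\|_q$ equals $\epsilon l^{\chi_H}$ for $2\le l\le l_*$. Equations (9) and (10) give

$$H\le\chi_H\le\max(H,1/q).\tag{11}$$

For $\Delta\chi_l$ we therefore have $\chi_H=H$ as soon as either exponent exceeds $1/2$. Section III A shows that this threshold cannot be lowered. A smaller $H$ is recovered by using a moment of order $q>1/H$.

### C. The amplitudes for fractional Gaussian noise and fractional Brownian motion

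Let $Q_k$ be stationary with mean $\mu$, and put $D_l=Z_l-\mu l$. Suppose that $\mathrm E[D_l^2]\sim\sigma^2l^{2H}$ with $0<H<1$, and that $\mathrm E[D_l^2;\,|D_l|>\eta l]=o(l^{2H})$ for every $\eta>0$. Then (see Appendix A)

$$\Delta\chi_l\sim\sqrt{\frac{1-H}{1+H}}\;\frac{\sigma}{\mu}\;l^{H-1}.\tag{12}$$

This applies to $Q_k=g(X_k)$ when $X_k$ is unit-variance fGn with $H>1/2$, $g$ is positive and square integrable, and $\sigma=|\mathrm E[X_1g(X_1)]|\neq0$.

Next consider a weak modulation $Q_k=g(\epsilon X_k)$, with $g(0)=g'(0)=1$. Let $X_k$ have finite variance and $\mathrm E[(X_{k+u}-X_k)^2]=\gamma(u)$. Apart from an empirical normalization, the simulations of Ref. [2] correspond to $g(x)=|1+x|$ and $\epsilon=0.1$. At every scale,

$$\lim_{\epsilon\to0}\frac{\Delta\chi_l^2}{\epsilon^2}=\frac1{3l^4}\sum_{u=1}^{l-1}(l-u)\big[3u^2+1-(l-u)^2\big]\gamma(u).\tag{13}$$

For all $0<H<1$ and large $l$, the right side is asymptotic to

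$$\frac{1-H}{1+H}\,l^{2H-2}\quad\text{(fGn)},\qquad\qquad\frac{H}{2(2H+1)(H+1)(H+2)}\,l^{2H}\quad\text{(fBm)}.$$

In this limit $Y_l$ becomes a wavelet coefficient, so the exponents agree with Ref. [5], as they must.

## III. THE DISTINCTION OF PERSISTENT SIGNALS FROM REVERSIBLE NOISE

### A. The case of signals without memory

Let the $Q_k$ be exchangeable, as are independent and identically distributed (IID) events or shuffled data. Since $\sum w_k=0$ and $\sum w_k^2=(l^2-1)/(3l)$,

$$\Delta\chi_l^2=\frac{l^2-1}{3l}\,\mathrm E[p_1^2-p_1p_2]=\frac{l^2-1}{6l}\,\mathrm E\!\left[\frac{(Q_1-Q_2)^2}{Z_l^2}\right].\tag{14}$$

A closely related calculation for shuffled data appears in Ref. [13]. Because $Z_l$ increases with $l$,

$$\Delta\chi_l^2\le\frac{l-1/l}{m-1/m}\,\Delta\chi_m^2,\qquad 2\le m\le l.\tag{15}$$

Now take IID events that equal $1$ with probability $1-\lambda$, and a random size $R\geq1$ otherwise. Equation (14) gives

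$$\lim_{\lambda\to0}\frac{\Delta\chi_l^2}{\lambda}=\frac{l^2-1}{3l}\,\mathrm E\!\left[\frac{(R-1)^2}{(R-1+l)^2}\right].\tag{16}$$

As $R\to\infty$, Eq. (15) becomes an equality. The curve then ascends with exponent $1/2$ while $G_l$ is constant. Hence the equivalence of Section II B fails for $q=2$ and every $\theta<1/2$.

If $\mathrm P(R>x)=x^{-\alpha}$ with $0<\alpha<1$, the expectation in Eq. (16) is

$$\int_0^\infty\frac{2t\,(1+lt)^{-\alpha}}{(1+t)^3}\,dt\sim\Gamma(1+\alpha)\Gamma(2-\alpha)\,l^{-\alpha}.$$

Thus $\chi_H=(1-\alpha)/2$. *Independent events produce every exponent in $(0,1/2)$, over arbitrarily long ranges of scale.* An ascending curve does not by itself indicate correlations.

### B. The largest exponent of reversible noise

We call a signal *reversible noise* if it is generated as follows. There is a hidden stationary Markov chain $X_k$ on any standard Borel space. The pair $(Q_k,X_k)$ is drawn from a fixed law that depends only on $X_{k-1}$. Detailed balance holds [14]:

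$$(X_0,Q_1,X_1)\ \text{has the same law as}\ (X_1,Q_1,X_0).\tag{17}$$

Past and future are then independent given $X_k$, and the law of $(X_0,Q_1,\dots,Q_l,X_l)$ is unchanged by reversing the order.

We also admit limits in distribution of the ratios $Q_k/Q_1$, provided that they are positive and finite. The bounds below pass to such limits, because $Y_l$ is bounded and continuous and the events considered are open sets. The class contains:

- IID signals with arbitrary tails.
- Positive functions of samples, or of time averages, of any reversible continuous-time Markov process. Examples are telegraph noise, sums of Ornstein–Uhlenbeck processes, and Gaussian first-order autoregressions with coefficient in $[0,1)$.
- Continuous positive functions of fGn with $H\ge1/2$.
- The signals $\exp[\epsilon B_H(k)]$, where $B_H$ is fBm with $H\le1/2$.

The last two are limits of sums of Ornstein–Uhlenbeck processes (cf. Ref. [15]), time-averaged in the first case and sampled in the second. This follows from

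$$|t|^{2H-2}\propto\int_0^\infty e^{-s|t|}s^{1-2H}ds\quad(H>\tfrac12),\qquad |t|^{2H}\propto\int_0^\infty(1-e^{-s|t|})s^{-1-2H}ds\quad(H<\tfrac12).$$

For $H=1/2$, fGn is IID, and fBm is the limit of one slowly relaxing Ornstein–Uhlenbeck process.

In Appendix B we show that *every reversible noise satisfies, for all $m,n\ge1$,*

$$\Delta\chi_{nm}\le55\,\sqrt n\,\max_{m\le u\le2m}\Delta\chi_u.\tag{18}$$

The constant is not optimized, but the exponent is optimal by Eq. (16). No correlation time, tail or number of hidden states allows reversible noise to sustain $\chi_H>1/2$.

### C. The signs of the fluctuations as a test for finite records

Equation (18) concerns ensemble averages. To treat a single record, fix $l\ge2$ and cut the record into $n+1$ consecutive disjoint windows of $l$ events. Let $s_i\in\{-1,0,1\}$ be the sign of $\langle\chi\rangle-\langle\mathcal T\chi\rangle$ in window $i$. Let $N$ be the number of $i\le n$ with $s_is_{i+1}=1$. We shall show that these agreements obey the same Chernoff bound as tosses of a fair coin.

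*For every reversible noise, every $J\subseteq\{1,\dots,n\}$ and $1/2\le x\le1$,*

$$\mathrm P(s_is_{i+1}=1\text{ for all }i\in J)\le2^{-|J|},\tag{19}$$

$$\mathrm P(N\ge xn)\le e^{-nI(x)},\qquad I(x)=x\ln(2x)+(1-x)\ln[2(1-x)].\tag{20}$$

Work in the complex $L^2$ space of the stationary law of the hidden chain, with scalar product $(\cdot,\cdot)$. Define the operators

$$K_\pm f(y)=\mathrm E\big[\mathbf 1\{s_1=\pm1\}\,f(X_l)\,\big|\,X_0=y\big].$$

Reversal preserves the law of a window and changes the sign of $s_1$. Hence $K_-$ is the adjoint of $K_+$. Both operators preserve positivity, so

$$|(f,K_+f)|\le(|f|,K_+|f|)=\tfrac12\big(|f|,(K_++K_-)|f|\big)\le\tfrac12\mathrm E|f(X_0)f(X_l)|\le\tfrac12(f,f).$$

The numerical radius $\nu(K)=\sup_{(f,f)=1}|(f,Kf)|$ of $K_\pm$ is therefore at most $1/2$.

Berger's power inequality [16] states that $\nu(K^b)\le\nu(K)^b$ for every bounded operator on a complex Hilbert space and every integer $b\ge1$. The operator $F_b=K_+^b+K_-^b$ is self-adjoint, so its norm equals its numerical radius and is at most $2^{1-b}$. We use $F_b$ for $b\ge2$. We let $F_1$ be the $l$-step transition operator, whose norm is $1$, so the same bound holds for $b=1$.

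Link windows $i$ and $i+1$ whenever $i\in J$. This divides the windows into runs of lengths $b_1,\dots,b_r$, with $\sum_j(b_j-1)=|J|$. By the Markov property, the probability in Eq. (19) equals $(1,F_{b_1}\cdots F_{b_r}1)$. This is at most $\prod_j2^{1-b_j}=2^{-|J|}$, which proves Eq. (19).

The passage to Eq. (20) is standard [17]. For $z\ge1$,

$$\mathrm E[z^N]=\sum_J(z-1)^{|J|}\,\mathrm P(s_is_{i+1}=1\text{ for all }i\in J)\le\Big(\frac{1+z}2\Big)^n.$$

Markov's inequality with $z=x/(1-x)$ gives Eq. (20) for $x<1$. The case $x=1$ is Eq. (19).

For $Q_k=\exp[\epsilon B_{1/2}(k)]$ the $s_i$ are independent fair signs. Equation (19) is then an equality and $N$ is binomial, so the rate $I(x)$ cannot be improved. Like the Carne–Varopoulos bound on displacements [18], Eq. (20) involves no mixing time.

The proof has two immediate variants. It holds for the sign of any other quantity that is odd under reversal of the window, such as $S-S_-$. It also holds when $Q_k=g(X_k)$ for a reversible chain in discrete time, if consecutive windows *share their end event* and $X_l$ is replaced by $X_{l-1}$ in $K_\pm$. If several scales are examined, their false-alarm bounds are added.

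The test detects persistent signals. For $Q_k=\exp[\epsilon B_H(k)]$ with $H>1/2$, the ratio $N/n$ converges almost surely to a number $p>1/2$, at every amplitude and every scale (see Appendix C). At any fixed false-alarm level, the detection probability therefore tends to one. For $H\le1/2$ the same signal is reversible noise, so the separation occurs exactly at $H=1/2$.

For $l=2$, only the order of neighboring events matters, and $Q_k$ may be any positive strictly increasing function of $B_H(k)$. The Gaussian orthant formula gives, as in Ref. [7],

$$p=\frac12+\frac{\arcsin\rho}{\pi},\qquad\rho=\begin{cases}\tfrac12\left(3^{2H}-2^{2H+1}+1\right)&\text{disjoint windows},\\[2pt]2^{2H-1}-1&\text{shared end events}.\end{cases}\tag{21}$$

Markov's inequality for $n-N$ bounds the probability of a miss by $(1-p)/(1-x)$. At fixed record length this tends to zero as $H\to1$, the regime attributed to SES activities [2].

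As an illustration, take $100$ events and $l=2$. The table follows from Eqs. (20) and (21).

| Windows | $n$ | Threshold for false alarms below 1% | $\mathrm E[N]$ for $H=0.9$ |
|---|---|---|---|
| Disjoint | 49 | $N\ge35$ | $\approx35$ |
| Shared end events | 98 | $N\ge64$ | $\approx75$ |

A rejection shows only that the signal is not reversible noise. It does not establish a seismic origin, since a driven or inertial man-made source may also violate Eq. (17). Whether recorded SES activities pass the test is not examined here.

## IV. CONCLUSIONS

First, the scaling of $\Delta\chi_l$ has an exact meaning without moment assumptions. A descending exponent in $(-1,0)$ is the rate of convergence of the running mean. An ascending exponent above $1/2$ is that of the increments. The numerical relations of Ref. [2] follow, together with their amplitudes.

Second, the criterion of ascending versus descending curves is not valid in general, and the correct threshold is $\chi_H=1/2$. The signs of the same fluctuations separate persistent fBm from every reversible noise, with a false-alarm bound that holds at any record length and has the optimal exponential rate.

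## APPENDIX A: THE CALCULATION OF THE AMPLITUDES

Put $W_l=\sum_kw_kQ_k$, so that $Y_l=W_l/Z_l$. Summation by parts gives

$$W_l=\frac{l-1}{l}D_l-\frac2l\sum_{j<l}D_j.$$

With $V(j)=\mathrm E[D_j^2]$, stationarity gives $2\mathrm E[D_jD_k]=V(j)+V(k)-V(|j-k|)$. Passing to Riemann integrals,

$$\frac{\mathrm E[W_l^2]}{\sigma^2l^{2H}}\to1-4\cdot\frac12+\frac{4}{2H+2}=\frac{1-H}{1+H}.\tag{A1}$$

On the event $|D_l|\le\eta l$, the ratio $Z_l/(\mu l)$ is within $\eta/\mu$ of $1$. On the complementary event, $|W_l|\le Z_l\le(1+\mu/\eta)|D_l|$ and $|Y_l|\le1\le|D_l|/(\eta l)$. That event therefore contributes $o(l^{2H-2})$ to both $\mathrm E[Y_l^2]$ and $\mathrm E[W_l^2]/l^2$. Letting $l\to\infty$ and then $\eta\to0$ proves Eq. (12). The same splitting gives $e_l\sim\sigma l^{H-1}/(2\mu)$ for $q=2$.

For $Q_k=g(X_k)$, the Hermite expansion [19] writes $D_l$ as $\mathrm E[X_1g(X_1)]\sum_{k\le l}X_k$ plus a remainder. The variance of the remainder is at most $\mathrm E[g(X_1)^2]\sum_{j,k\le l}\mathrm{Cov}(X_j,X_k)^2$, which is $o(l^{2H})$ for $1/2<H<1$. Hence $D_l^2/l^{2H}$ is uniformly integrable, and both hypotheses of Eq. (12) hold.

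For weak modulation, $Y_l/\epsilon\to l^{-1}\sum_kw_kX_k$. Since $\delta(g(x),1)\le C|x|$ for all $x$, Eq. (4) gives $|Y_l|/\epsilon\le2C\max_k|X_k|$. The convergence therefore holds in mean square. Because $\sum w_k=0$,

$$\mathrm E\Big[\Big(\sum_kw_kX_k\Big)^2\Big]=-\sum_{u=1}^{l-1}\gamma(u)\sum_{k=1}^{l-u}w_kw_{k+u},\qquad\sum_{k=1}^{l-u}w_kw_{k+u}=\frac{(l-u)[(l-u)^2-1-3u^2]}{3l^2}.$$

This is Eq. (13). Its asymptotic form for fGn is Eq. (A1). For fBm, $\gamma(u)=u^{2H}$, and the coefficient of $l^{2H}$ is $\frac13\int_0^1(3x-1-2x^3)x^{2H}dx$, which has the stated value.

## APPENDIX B: THE GROWTH BOUND FOR REVERSIBLE NOISE

We adapt the forward–backward martingale decomposition [20], which is used in the theory of Markov type [21]. Let $\Lambda=\max_{m\le u\le2m}\Delta\chi_u$.

Divide $nm$ events into $n$ blocks of length $m$. Let block $i$ have mean $\bar Q_i$, total weight $P_i$, and its own value $Y^{(i)}$ of $Y_m$. For $k=(i-1)m+j$ we have $2k-nm-1=m(2i-n-1)+(2j-m-1)$. Therefore

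$$Y_{nm}=\sum_iP_i\,\frac{2i-n-1}{n}+\frac1n\sum_iP_iY^{(i)}.$$

The first term is $Y_n$ for the sequence of block means. The second is at most $n^{-1}\max_i|Y^{(i)}|$ in modulus, so its norm is at most $\Lambda$. By Eq. (4),

$$\Delta\chi_{nm}\le\big\|\max_{i,j}\delta(\bar Q_i,\bar Q_j)\big\|_2+\Lambda.\tag{B1}$$

Let $v_i=\phi_{\bar Q_i}$ and $f(y)=\mathrm E[v_1|X_0=y]$. By reversibility, also $f(y)=\mathrm E[v_1|X_m=y]$. Then

$$\xi_i=v_i-f(X_{(i-1)m}),\qquad \xi_i'=v_i-f(X_{im})$$

are Hilbert-space-valued martingale differences, forward and backward in time respectively. They have the same root mean square $\tau$.

We have $v_{i+1}-v_i=\xi_{i+1}-\xi_i'$. The two terms are orthogonal in mean, since $\xi_i'$ is known at time $im$. Hence $\sqrt2\,\tau=h\equiv\|\delta(\bar Q_1,\bar Q_2)\|_2$. Summing the increments gives

$$v_i=v_*+\sum_{j=2}^i\xi_j+\sum_{j=i}^{n-1}\xi_j',$$

with $v_*$ independent of $i$. By Doob's $L^2$ inequality, the maximum over $i$ of the length of each sum has norm at most $2\sqrt n\,\tau$. The first term on the right of Eq. (B1) is thus at most $8\sqrt n\,\tau=4\sqrt{2n}\,h$.

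Finally, apply Eq. (7) with $l=2m$ to a window and to its reverse. Since $c_u\le4/(u-\frac12)\le4\ln[u/(u-1)]$ for $u\ge2$, we obtain $h\le2(2+4\ln2)\Lambda$. As $8\sqrt2\,(2+4\ln2)<54$, Eq. (18) follows.

## APPENDIX C: THE CASE OF PERSISTENT FRACTIONAL BROWNIAN MOTION

Let $Q_k=\exp[\epsilon B_H(k)]$ with $H>1/2$ and $\epsilon>0$. In each window, $Y_l$ is a function of the $l-1$ internal increments of $B_H$. Raising the $k$-th increment raises $\langle\chi\rangle$, because $\chi$ is positively correlated, under the weights $p_j$, with the indicator of $j>k$. So $Y_l$ is strictly increasing in each increment, and it vanishes with probability zero.

Reversing and negating the increments preserves their law and changes the sign of $Y_l$. Hence $\mathrm E[s_i]=0$.

Let $U$ and $U'$ be the increments of two adjacent windows. All their cross-covariances $C_{jk}$ are strictly positive. Following the argument for Gaussian association [22], multiply these covariances by $t\in[0,1]$. Price's formula gives

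$$\frac{d}{dt}\mathrm E_t[s(U)s(U')]=\sum_{j,k}C_{jk}\,\mathrm E_t[\partial_js(U)\,\partial_ks(U')].$$

Each $\partial_js$ is a nonnegative measure. It is nonzero because $Y_l$ changes sign at the origin along every axis. The joint Gaussian density is everywhere positive, so the derivative is strictly positive. The expectation vanishes at $t=0$, and therefore $p=(1+\mathrm E[s_1s_2])/2>1/2$. Since fGn is mixing, the ergodic theorem gives $N/n\to p$ almost surely.

## References

[1] P. A. Varotsos, N. V. Sarlis, and E. S. Skordas, Phys. Rev. E **66**, 011902 (2002).

[2] P. A. Varotsos, N. V. Sarlis, E. S. Skordas, and M. S. Lazaridou, J. Appl. Phys. **103**, 014906 (2008); arXiv:0707.3074.

[3] P. A. Varotsos, N. V. Sarlis, and E. S. Skordas, *Natural Time Analysis: The New View of Time* (Springer, 2011).

[4] N. V. Sarlis, S.-R. G. Christopoulos, and M. M. Bemplidaki, EPL **109**, 18002 (2015).

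[5] P. Flandrin, IEEE Trans. Inf. Theory **38**, 910 (1992).

[6] M. S. Taqqu, V. Teverovsky, and W. Willinger, Fractals **3**, 785 (1995).

[7] M. Sinn and K. Keller, Comput. Stat. Data Anal. **55**, 1781 (2011).

[8] A. Betken, J. Buchsteiner, H. Dehling, I. Münker, A. Schnurr, and J. H. C. Woerner, arXiv:1905.11033.

[9] C. Bandt, arXiv:2212.14386; C. H. Weiß and J. M. Amigó, arXiv:2605.25478.

[10] M. Ould Haye and A. Philippe, arXiv:2605.28339.

[11] R. Bebon and A. Godec, arXiv:2609.04162.

[12] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[13] P. A. Varotsos, N. V. Sarlis, E. S. Skordas, H. K. Tanaka, and M. S. Lazaridou, Phys. Rev. E **74**, 021123 (2006).

[14] C. J. Ellison, J. R. Mahoney, R. G. James, J. P. Crutchfield, and J. Reichardt, arXiv:1107.2168.

[15] P. Carmona and L. Coutin, Electron. Commun. Probab. **3**, 95 (1998).

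[16] C. A. Berger, Notices Amer. Math. Soc. **12**, 590 (1965); C. Pearcy, Michigan Math. J. **13**, 289 (1966).

[17] A. Panconesi and A. Srinivasan, SIAM J. Comput. **26**, 350 (1997).

[18] T. K. Carne, Bull. Sci. Math. **109**, 399 (1985); N. Th. Varopoulos, ibid. **109**, 225 (1985).

[19] M. S. Taqqu, Z. Wahrsch. Verw. Gebiete **31**, 287 (1975).

[20] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[21] K. Ball, Geom. Funct. Anal. **2**, 137 (1992); A. Naor, Y. Peres, O. Schramm, and S. Sheffield, Duke Math. J. **134**, 165 (2006).

[22] R. Price, IRE Trans. Inf. Theory **4**, 69 (1958); L. D. Pitt, Ann. Probab. **10**, 496 (1982).
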